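\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\input xy
\xyoption{all}

\newcommand{\bH}{{\mathbb H}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oF}{\overline{F}}
\newcommand{\T}{\Theta}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\CH}{\operatorname{CH}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The diagonal of the theta divisor of an abelian fivefold]{The diagonal and the primitive cohomology of the theta divisor of an abelian fivefold}
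\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{Primary 14C30; Secondary 14C25, 14K12, 14H40}

\begin{abstract}
We give a short proof of the theorem of Izadi, Tam\'as and Wang that the primitive cohomology of the theta divisor of a general principally polarized abelian fivefold lies in the Abel--Jacobi image of a family of curves. No degeneration is needed. We decompose the diagonal of the theta divisor by counting the liftings of a canonical divisor to an \'etale double cover.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(A,\T)$ be a complex principally polarized abelian variety of dimension $g\geq 4$ with smooth theta divisor. Write $j:\T\ra A$ for the inclusion and $\theta$ for the class of $\T$. By the Lefschetz theorems, the only part of the rational cohomology of $\T$ which is not accounted for by $A$ is
\[
\bK_\bQ:=\Ker\big(j_*:H^{g-1}(\T,\bQ)\lra H^{g+1}(A,\bQ)\big),
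\]
known as the primitive, or primal, cohomology. Both $\bK_\bQ$ and the larger Hodge structure
\[
\bH_\bQ:=\bK_\bQ\oplus j^*\big(\theta\cdot H^{g-3}(A,\bQ)\big)
\]
have level $g-3$ \cite{IvS}. Grothendieck's general Hodge conjecture therefore asks for a smooth projective variety of dimension $g-2$, mapping to $\T$, whose Gysin image contains them. Izadi and van Straten \cite{IvS} found one for $g=4$.

Suppose that $g=5$. By a \emph{family of curves in $\T$} we mean a diagram
\[
\xymatrix{F\ar[r]^-{\rho_2}\ar[d]_-{\rho_1}&\T\\ B&}
\]
in which $B$ is a smooth projective surface, $F$ is a smooth projective threefold, both possibly disconnected, and $\rho_1$ maps each component of $F$ onto a component of $B$. Its \emph{Abel--Jacobi map} is $\rho_{2*}\rho_1^*:H^2(B,\bQ)\ra H^4(\T,\bQ)$. The purpose of this paper is to give a short proof of the main theorem of Izadi, Tam\'as and Wang \cite{ITW}.

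\begin{theorem}\label{mainthm}
On a non-empty Zariski open subset of the moduli space $\cA_5$ of principally polarized abelian fivefolds, $\bH_\bQ$ and $\bK_\bQ$ satisfy the general Hodge conjecture.

More precisely, let $(A,\T)$ be the Prym variety of a connected \'etale double cover $\pi:\tX\ra X$ of a smooth non-hyperelliptic curve of genus $6$, and suppose that $\T$ is smooth. Then there is a family of curves in $\T$ such that
\[
\bH_\bQ\subset\rho_{2*}\rho_1^*H^2(B,\bQ)\subset\rho_{2*}H^2(F,\bQ).
\]
\end{theorem}

The argument of \cite{ITW} specializes $\pi$ to a Wirtinger cover and computes an Abel--Jacobi map on limit mixed Hodge structures. Later work treats separately the eigenspaces $\bK^+_\bQ$ and $\bK^-_\bQ$ of $-1$. Izadi and Wang \cite{IW} showed that they have dimensions $6$ and $72$, and that $\bK^-_\bQ$ is simple for very general $A$, so that an Abel--Jacobi image contains it as soon as it meets it non-trivially. Conder, Dewey and Izadi \cite{CDI} obtained $\bK^+_\bQ$ from the classes of $27$ explicit surfaces. Both of these papers also rely on degenerations.

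Here we work with one fixed cover. Let $N\subset H^4(\T,\bQ)$ be the sum of the Abel--Jacobi images of all families of curves in $\T$. Theorem \ref{mainthm} follows formally from

\begin{theorem}\label{thmN}
For a Prym variety as in Theorem \ref{mainthm},
\[
H^4(\T,\bQ)=j^*H^4(A,\bQ)+N.
\]
\end{theorem}

The idea is the following. Once a point of $\tX$ is fixed, a general point of $\T$ is given by a divisor $D$ of degree $9$ on $\tX$, any four points of which determine $\pi_*D$. The other liftings of $\pi_*D$ which give points of $\T$ differ from $D$ in $d=2,4,6$ or $8$ places. So the polynomial
\[
(d-2)(d-4)(d-6)(d-8)
\]
singles out $D$. Having degree four, it can be evaluated by inspecting four points at a time. It follows that, modulo $N$, all of $H^4(\T,\bQ)$ comes from $\tX^4$, where the K\"unneth formula applies.

Varieties of liftings of a linear system are the special subvarieties of Welters \cite{Welters} and Beauville \cite{Beauville}. Their use to parametrize $\T$ is classical (see, e.g., Smith and Varley \cite{SV}), and the device of fixing a point of $\tX$ appears in \cite{ITW}. The closest precedents for our count are the papers of Izadi, Lange and Strehl \cite{ILS} and of Kanev and Lange \cite{KL}. They study correspondences on \emph{curves} of liftings, defined by the number of places in which two liftings differ. The passage from points to cohomology is the method of Bloch and Srinivas \cite{BS}, and $N$ is a step of Vial's niveau filtration \cite{Vial}. The algebraic projector onto $\bK_\bQ$ was studied by Diaz \cite{Diaz}, who combined it with the method of Bloch and Srinivas for $g=4$, under a hypothesis on zero-cycles.

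The paper is arranged as follows.

In Section \ref{secY} we construct a fourfold $Y$ which maps to both $\T$ and $\tX^4$. Section \ref{secN} contains the formal properties of $N$.

In Section \ref{secproof} we state two propositions and deduce the theorems from them. The propositions are proved in Section \ref{seccomp}.

The Appendix (Section \ref{secAppx}) is not part of the proof. In the arXiv version of \cite{ITW}, the main theorem is derived from the auxiliary assertion that one particular family of curves generates $\bH_\bQ$ modulo $j^*(\theta\cdot H^2(A,\bQ))$. We do not reprove that assertion. The Appendix shows that it has to be amended, because that family misses part of $\bK^+_\bQ$.

\begin{remark}
The construction of Section \ref{secY} makes sense for Prym varieties of any dimension $g\geq 2$, with $2g-1$ and $g-1$ in place of $9$ and $4$. For $g=2$ it is the trigonal construction of Recillas \cite{Recillas}, applied to the projection of a plane quartic from one of its points.
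\end{remark}

\section*{Notation and Conventions}

\begin{enumerate}
\item Varieties are complex and may be reducible. Cohomology groups and Chow groups have rational coefficients.

\item A linear map between cohomology groups of smooth projective varieties is \emph{algebraic} if it is induced by a correspondence, that is, by an algebraic cycle on the product. Pull-backs, Gysin maps and cup products with algebraic classes are algebraic. Correspondences also act on Chow groups, and both actions are compatible with composition \cite[Chapters 16 and 19]{Fulton}.

\item Throughout, $\pi:\tX\ra X$ and $(A,\T)$ are as in the second paragraph of Theorem \ref{mainthm}, and $\sigma$ is the covering involution of $\tX$.

\item We write $\tX^n$ and $\tX^{(n)}$ for the Cartesian and symmetric powers of $\tX$, and $pr_k:\tX^n\ra\tX$ for the $k$-th projection.
\end{enumerate}

\section{The liftings of canonical divisors}\label{secY}

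\subsection{The pair $(A,\T)$}

Let $\Nm:\Pic^{10}\tX\ra\Pic^{10}X$ be the norm map. We use two facts due to Mumford \cite{Mumford71}, \cite[\S 6]{Mumford74}.
\begin{enumerate}
\item[(M1)] The fiber $\Nm^{-1}(\omega_X)$ has two connected components, distinguished by the parity of $h^0$. After a translation, $A$ is the even component and
\[
\T=\{L\in A : h^0(L)>0\}.
\]
\item[(M2)] For $L\in\Nm^{-1}(\omega_X)$ and $x\in\tX$, the sheaves $L$ and $L(\sigma x-x)$ lie in different components.
\end{enumerate}

\subsection{The variety $S$}

Embed $X$ canonically in $\bP^5$. By the general position theorem \cite[p.~109]{ACGH}, a general hyperplane section consists of ten distinct points, any five of which are linearly independent. Fix a point $r\in\tX$ whose image $\bar r$ lies on such a section, and put
\[
V:=|K_X-\bar r|\cong\bP^4 .
\]
Five independent points lie on only one hyperplane. Hence there is a non-empty Zariski open subset $U\subset V$ with the following property.
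\begin{enumerate}
\item[$(*)$] Each $E\in U$ consists of nine distinct points, and no other member of $V$ contains four of them.
\end{enumerate}
Define
\[
S:=\{D\in\tX^{(9)} : \cO_{\tX}(r+D)\in A\}.
\]
This projective variety has two morphisms
\[
\begin{array}{rclcrcl}
\nu:S&\lra&V, &\qquad& \phi:S&\lra&\T,\\
D&\longmapsto&\pi_*D, && D&\longmapsto&\cO_{\tX}(r+D).
\end{array}
\]
The map $\nu$ is finite. It is surjective by (M2), so $\dim S=4$. The fiber of $\phi$ at $L$ is the projective space $|L(-r)|$. It is non-empty because $h^0(L)\geq 2$ by (M1).

\subsection{The fourfold $Y$}

We now order the nine points. Put
\[
Y^\circ:=\{(y_1,\ldots,y_9)\in\tX^9 : y_1+\cdots+y_9\in\nu^{-1}(U)\}.
\]
The finite map $\tX^9\ra X^{(9)}$ is \'etale over the reduced divisors. By (M1), $Y^\circ$ is a union of connected components of the inverse image of $U$. So $Y^\circ$ is finite and \'etale over $U$, hence smooth of pure dimension $4$.

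By $(*)$, the projection $Y^\circ\ra\tX^4$ to the first four factors has finite fibers. It is therefore \'etale outside a closed subset of dimension at most $3$. We remove the image of this subset from $U$, so that $Y^\circ\ra\tX^4$ becomes \'etale.

Let $\oY$ be the closure of $Y^\circ$ in $\tX^9$. It is stable under the symmetric group $\Sg_9$. Choose a projective resolution $Y\ra\oY$ which is an isomorphism over $Y^\circ$. Then $Y^\circ$ is the inverse image of $U$ in $Y$, and we have morphisms
\[
\xymatrix{\tX^9\ar[dr]&Y\ar[l]_-{i}\ar[r]^-{f}\ar[d]^-{p}&\T\\ &\tX^4&}
\]
given on $Y^\circ$ by $i(y)=y$, $p(y)=(y_1,\ldots,y_4)$ and $f(y)=\phi(y_1+\cdots+y_9)$.

\begin{lemma}\label{lemfibers}
\begin{enumerate}
\item For general $L\in\T$ there is exactly one $D\in S$ with $\phi(D)=L$, and $\nu(D)\in U$. The fiber $f^{-1}(L)$ is reduced and consists of the $9!$ orderings of $D$.
\item Suppose that $x=(x_1,\ldots,x_4)\in\tX^4$ lies over four distinct points of a divisor $E\in U$. Then $p^{-1}(x)$ is reduced. It consists of the $5!$ orderings beginning with $x$ of each $D'\in\nu^{-1}(E)$ which contains $x_1,\ldots,x_4$.
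\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fibers of $\phi$ are non-empty projective spaces and $\dim S=\dim\T$, so the general fiber is a point. The set $\phi(\nu^{-1}(V\setminus U))$ has dimension at most $3$, so it does not contain $L$. The fiber $f^{-1}(L)$ is reduced by generic smoothness.

(2) By $(*)$, every point of $p^{-1}(x)$ lies over $E$. It therefore belongs to $Y^\circ$, where $p$ is \'etale. The description of the fiber is now the definition of $Y^\circ$.
\end{proof}

\section{General facts about Abel--Jacobi images}\label{secN}

The two lemmas of this section hold with any smooth connected projective fourfold in place of $\T$.

\begin{lemma}\label{lemN}
\begin{enumerate}
\item The space $N$ is the Abel--Jacobi image of a single family of curves.
\item If $Z$ is smooth and projective of pure dimension $m\geq 2$, then the image of any algebraic map $H^{2m-2}(Z)\ra H^4(\T)$ lies in $N$.
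\item Every algebraic endomorphism of $H^4(\T)$ preserves $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Finitely many families suffice to span $N$. Take their disjoint union.

(2) Let $B\subset Z$ be a smooth surface cut out by hyperplanes. By the Lefschetz hyperplane theorem, the Gysin map $H^2(B)\ra H^{2m-2}(Z)$ is onto. So we may assume that $Z$ is a connected surface. By linearity, we may also assume that the map is induced by an irreducible threefold in $Z\times\T$. It is then $\rho_{2*}\rho_1^*$, where $\rho_1$ and $\rho_2$ are the two projections of a resolution of this threefold.

If $\rho_1$ is onto, we have a family of curves. Otherwise $\rho_1$ factors through a smooth curve or a point, and the image of $\rho_{2*}\rho_1^*$ consists of combinations of classes of irreducible surfaces $\Sigma\subset\T$. To see that $[\Sigma]\in N$, choose a resolution $\Sigma'$ of $\Sigma$ which maps onto $\bP^1$. Then $\Sigma'\times\bP^1\ra\bP^1\times\bP^1$ is a family of curves in $\T$ whose Abel--Jacobi map sends $[\bP^1\times pt]$ to $[\Sigma]$.

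(3) Apply (2) to the composition of the endomorphism with the Abel--Jacobi map in (1).
\end{proof}

\begin{lemma}\label{lemBS}
Let $R\in\CH^4(\T\times\T)$ be a correspondence such that $R_*[L]=[L]$ in $\CH_0(\T)$ for all $L$ in a non-empty Zariski open subset of $\T$. Then $\alpha-R_*\alpha\in N$ for all $\alpha\in H^4(\T)$.
\end{lemma}

\begin{proof}
The principle of Bloch and Srinivas (\cite{BS}, \cite[Theorem 10.19]{Voisin}) says that a class in $\CH^4(\T\times\T)$ which annihilates every point of a non-empty Zariski open set is represented by a cycle supported on $T\times\T$, for some divisor $T\subset\T$. Apply it to $\Delta-R$, where $\Delta$ is the diagonal. Let $\tau:Z\ra\T$ be a resolution of $T$, and lift the cycle to a cycle $\Gamma$ on $Z\times\T$. Then
\[
\alpha-R_*\alpha=\Gamma_*(\tau^*\alpha)\in\Gamma_*H^4(Z).
\]
Since $Z$ is a threefold, this lies in $N$ by Lemma \ref{lemN}(2).
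\end{proof}

\section{The correspondences $R_k$ and the proof of the theorems}\label{secproof}

\subsection{The two main steps}

For $0\leq k\leq 4$, let $\sigma_k$ be the automorphism of $\tX^4$ which applies $\sigma$ to the first $k$ coordinates and leaves the others unchanged. Composing graphs and their transposes, we obtain correspondences $R_k\in\CH^4(\T\times\T)$ which act on zero-cycles and on cohomology by
\[
R_{k*}=f_*\,p^*\,\sigma_{k*}\,p_*\,f^* .
\]

\begin{proposition}\label{propdiag}
There is a rational linear combination $R$ of $R_0,\ldots,R_4$ such that $R_*[L]=[L]$ for general $L\in\T$.
\end{proposition}

\begin{proposition}\label{propimage}
We have $f_*i^*H^4(\tX^9)\subset j^*H^4(A)+N$.
\end{proposition}

We postpone the proofs to Section \ref{seccomp}.

\subsection{Proof of Theorem \ref{thmN}}

Let $\alpha\in H^4(\T)$, and let $R$ be as in Proposition \ref{propdiag}. By Lemma \ref{lemBS}, $\alpha-R_*\alpha\in N$. Since $p$ factors through $i$, Proposition \ref{propimage} gives
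\[
R_*\alpha\in f_*p^*H^4(\tX^4)\subset f_*i^*H^4(\tX^9)\subset j^*H^4(A)+N.
\]
Hence $\alpha\in j^*H^4(A)+N$. \qed

\subsection{Proof of Theorem \ref{mainthm}}

By Lieberman's theorem on abelian varieties (\cite{Lieberman}, \cite[Theorem 2A11]{Kleiman}), for $k\leq 5$ the inverse $\Lambda_k$ of the hard Lefschetz isomorphism $\theta^{5-k}:H^k(A)\ra H^{10-k}(A)$ is algebraic.

The endomorphism $e:=1-j^*\Lambda_4\,j_*$ of $H^4(\T)$ is therefore algebraic. It is the identity on $\bK_\bQ$. It vanishes on $j^*H^4(A)$, because $j_*j^*$ is cup product with $\theta$. By Theorem \ref{thmN} and Lemma \ref{lemN}(3),
\[
\bK_\bQ=e(\bK_\bQ)\subset e\big(j^*H^4(A)+N\big)=e(N)\subset N.
\]
The other summand $j^*(\theta\cdot H^2(A))$ of $\bH_\bQ$ is the image of the algebraic map
\[
H^8(A)\lra H^4(\T),\qquad \beta\longmapsto j^*(\theta\cdot\Lambda_2\beta),
\]
so it lies in $N$ by Lemma \ref{lemN}(2). Thus $\bH_\bQ\subset N$, and Lemma \ref{lemN}(1) provides the family of curves.

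Finally, the Prym map from the moduli space of connected \'etale double covers of curves of genus $6$ to $\cA_5$ is dominant \cite{DS}. The covers of hyperelliptic curves depend on only $11$ parameters, while $\dim\cA_5=15$. So the Prym varieties of the other covers form a dense constructible set, which contains a non-empty Zariski open subset of $\cA_5$. The smoothness of $\T$ is also a non-empty Zariski open condition \cite{AM}. The first assertion of the theorem holds on the intersection of these two open sets. \qed

\section{The count of liftings and the K\"unneth decomposition}\label{seccomp}

\subsection{Proof of Proposition \ref{propdiag}}

Let $L=\phi(D)$ be as in Lemma \ref{lemfibers}(1), and put $E:=\nu(D)\in U$. Each $D'\in\nu^{-1}(E)$ is obtained by applying $\sigma$ to a certain number $d(D')$ of the nine points of $D$. By (M2) this number is even. So
\[
d(D')\in\{0,2,4,6,8\},
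\]
and $d(D')=0$ only for $D'=D$.

By Lemma \ref{lemfibers}(1),
\[
p_*f^*[L]=5!\sum_x\,[x],
\]
where $x$ runs over the ordered quadruples of distinct points of $D$. For each such $x$, Lemma \ref{lemfibers}(2) gives
\[
f_*p^*[\sigma_k(x)]=5!\sum_{D'}\,[\phi(D')],
\]
where $D'$ runs over the members of $\nu^{-1}(E)$ which contain the four entries of $\sigma_k(x)$. A given $D'$ occurs exactly when the first $k$ entries of $x$ are among the $d(D')$ points of $D$ which were moved, and the last $4-k$ are among the $9-d(D')$ which were not. Counting these quadruples, we find
\begin{equation}\label{eqcount}
R_{k*}[L]=\sum_{D'\in\nu^{-1}(E)}P_k\big(d(D')\big)\,[\phi(D')],
\end{equation}
where
\[
P_k(t):=(5!)^2\,k!\,(4-k)!\,\binom{t}{k}\binom{9-t}{4-k}.
\]

The polynomial $P_k$ has degree $4$. It vanishes at $t=0,\ldots,k-1$ but not at $t=k$. Hence $P_0,\ldots,P_4$ are linearly independent, and form a basis of the rational polynomials of degree at most $4$. Choose $c_0,\ldots,c_4\in\bQ$ such that
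\[
\sum_{k=0}^4c_kP_k(t)=\frac{(t-2)(t-4)(t-6)(t-8)}{2\cdot4\cdot6\cdot8}.
\]
This polynomial equals $1$ at $t=0$ and vanishes at $t=2,4,6,8$. By \eqref{eqcount}, the correspondence $R:=\sum c_kR_k$ satisfies $R_*[L]=[\phi(D)]=[L]$. \qed

\subsection{Proof of Proposition \ref{propimage}}

The map $\Phi:=f_*i^*$ is induced by the cycle $(i,f)_*[Y]$ on $\tX^9\times\T$. This cycle is the closure of the graph of $f|_{Y^\circ}$, so it is $\Sg_9$-invariant. Therefore
\begin{equation}\label{eqsym}
\Phi(s^*\xi)=\Phi(\xi)\qquad\text{for all } s\in\Sg_9,\ \xi\in H^4(\tX^9).
\end{equation}

Let $W\subset H^4(\tX^9)$ be the span of the classes pulled back from a product of three of the factors. By Lemma \ref{lemN}(2) with $Z=\tX^3$, we have $\Phi(W)\subset N$. By the K\"unneth formula, $H^4(\tX^9)$ is spanned by $W$ and the $\Sg_9$-translates of the classes
\[
\xi=pr_1^*\omega_1\cdot pr_2^*\omega_2\cdot pr_3^*\omega_3\cdot pr_4^*\omega_4,
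\qquad \omega_1,\ldots,\omega_4\in H^1(\tX).
\]
It remains to show that $\Phi(\xi)\in j^*H^4(A)+N$ for these classes.

Put
\[
\zeta:=\prod_{a=1}^4\Big(\sum_{k=1}^9pr_k^*\omega_a\Big)
=\sum_{k_1,\ldots,k_4}pr_{k_1}^*\omega_1\cdots pr_{k_4}^*\omega_4 .
\]
The terms with a repeated index lie in $W$. Each of the other $9\cdot8\cdot7\cdot6$ terms is an $\Sg_9$-translate of $\xi$. So \eqref{eqsym} gives
\[
\Phi(\zeta)\equiv 9\cdot8\cdot7\cdot6\ \Phi(\xi)\pmod N.
\]

On the other hand, $H^1(\Pic^{10}\tX)\cong H^1(\tX)$, and the class corresponding to $\omega$ pulls back to $\sum_kpr_k^*\omega$ under the map
\[
\tX^9\lra\Pic^{10}\tX,\qquad y\longmapsto\cO_{\tX}(r+y_1+\cdots+y_9).
\]
So $\zeta$ is the pull-back of a class $\beta\in H^4(\Pic^{10}\tX)$. The composition of this map with $i$ is $j\circ f$, followed by the inclusion $A\subset\Pic^{10}\tX$. By the projection formula and Lemma \ref{lemfibers}(1),
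\[
\Phi(\zeta)=f_*f^*j^*(\beta|_A)=9!\,j^*(\beta|_A).
\]
Hence $\Phi(\xi)\in j^*H^4(A)+N$. \qed

\medskip

This completes the proof of Theorems \ref{mainthm} and \ref{thmN}.

\section{Appendix: the family of Izadi, Tam\'as and Wang}\label{secAppx}

Nothing above depends on this section. It refers to the arXiv version of \cite{ITW}, which we have not compared with the journal version.

Let $X$ and $r$ be general. The pencils of degree $5$ on $X$ form a smooth irreducible surface $G=W^1_5(X)$. For $M\in G$, the curve $B_M\subset\tX^{(5)}$ of liftings of members of $|M|$ has two connected components \cite{Beauville}. These components are parametrized by an \'etale double cover $\tG\ra G$. In our notation, the threefold constructed in \cite[\S 1]{ITW} is
\[
F_r=\{(D_4,D_5)\in\tX^{(4)}\times\tX^{(5)} : D_4+D_5\in S,\ h^0(\pi_*D_5)=2\}.
\]
It maps to $\T$ by $\phi(D_4+D_5)$. It maps to $\tG$ by taking the component of $B_M$ which contains $r+D_4$, where $M=\cO_X(\bar r+\pi_*D_4)$. Let $AJ:H^2(\tG)\ra H^4(\T)$ be the map induced by this correspondence. Recall that $-1$ acts on $\T$ by $L\mapsto\sigma^*L$.

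\begin{proposition}
The image of $AJ$ is stable under $-1$, and its invariant part has dimension at most $1$.
\end{proposition}

\begin{proof}
The involution $\sigma$ carries $F_r$ to $F_{\sigma r}$. These two cycles are algebraically equivalent on $\tG\times\T$ because $\tX$ is connected, so they induce the same map $AJ$. Since $5$ is odd, (M2) shows that $\sigma$ exchanges the two components of each $B_M$. Thus $AJ$ intertwines the covering involution of $\tG$ with $-1$, and the invariant part of its image is $AJ(H^2(G))$.

Now consider the threefold
\[
\oF:=\{(E_4,E_5)\in X^{(4)}\times X^{(5)} : E_4+E_5\in V,\ h^0(E_5)=2\}.
\]
It is birational to a $\bP^1$-bundle over $G$, and it maps to $V$ by addition. At its general point $E_4+E_5$ is reduced, because $r$ is general and a general pencil of degree $5$ and its residual have no base points. Over such points, the finite map $F_r\ra\oF$ is the base change of $\nu:S\ra V$. Indeed, to lift $E_4$ and $E_5$ is the same as to lift their sum. So the cycle defined by $F_r$ on $G\times\T$ is the composition of the correspondence $\oF$ from $G$ to $V$ with the correspondence $S$ from $V$ to $\T$. The restriction of $AJ$ to $H^2(G)$ therefore factors through $H^4(V)=H^4(\bP^4)\cong\bQ$.
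\end{proof}

Since $\dim\bK^+_\bQ=6$ \cite{IW}, the image of $AJ$ and $j^*(\theta\cdot H^2(A))$ together do not span $\bH_\bQ$. The main theorem of \cite{ITW} does not specify the family of curves, and it holds as stated by Theorem \ref{mainthm}.

\end{document}
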